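\documentclass[11pt]{article}
\usepackage[small,compact]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\def\Exp{{\mathrm E}}
\def\opt{{\tt OPT}}
\def\alg{{\tt ALG}}

\begin{document}

\title{Constant Social Cost in Metric Matching Markets without Money}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider one-sided matching markets in which $n$ items lie at known points of a metric space, $n$ agents lie at private points, and the goal is to minimize the total distance without using payments. The best published guarantee for strategic agents is the factor $n$ of random serial dictatorship (RSD), and this is nearly tight for RSD.

We show that a constant factor is achievable in every metric space. Our mechanism is a variant of RSD in which each agent points to one item in a set, without knowing whether his pick is final or only a rehearsal. Every profile of undominated strategies has expected cost $O(1)$ times the optimum, and so does every Bayes--Nash equilibrium, even for correlated locations. When run on preference lists, the mechanism can be tuned so that no lie improves an agent's cost by a factor of more than $1+\varepsilon$, and its approximation factor is then $O(1/\varepsilon)$. For mechanisms that use preference lists, a constant factor needs both the slack $\varepsilon$ and the known item locations. We also obtain two results with exact constraints. Every metric market has an envy-free lottery of cost $O(1)$ times the optimum. For independent locations with known distributions, there is a dominant-strategy truthful $O(\log n)$-approximation.
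\end{abstract}

\section{Introduction}

A one-sided matching market has a set $A$ of $n$ agents and a set $I$ of $n$ items. Each agent must get one item, preferences are private, and payments are not allowed. The standard mechanism is {\em random serial dictatorship} (RSD), in which the agents take turns in a random order and each takes his favorite remaining item.

How much welfare is lost by doing without money? Bhalgat, Chakrabarty and Khanna \cite{BCK} took up this question for RSD and for the probabilistic serial (PS) mechanism of \cite{BM}. They noted that RSD has no useful guarantee for arbitrary utilities, and proved constant guarantees for two measures that are determined by the preference lists. Such measures do not see how strongly an agent prefers one item to another. If intensities are allowed and merely normalized, the loss of every truthful mechanism is $\Omega(\sqrt n)$ \cite{FFZ}.

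The main model in which intensities are allowed but have structure is the {\em metric} model of Caragiannis et al.\ \cite{CFFHT}. The items, say school seats or parking spots, lie at known points of a metric space. Each agent has a private location, and his cost is the distance to his item. The {\em social cost} is the sum of these distances, and $\opt$ is its minimum over all matchings.

If the agents are honest, this problem is easy: their first choices suffice for a $3$-approximation \cite{AZ}. For strategic agents, the best published guarantee we know of is the factor $n$ of RSD \cite{CFFHT}. Charikar et al.\ \cite{CHHHR} recently showed that RSD can indeed lose $\Omega(n/\sqrt{\log n})$, that PS can lose an exponential factor, and that every truthful mechanism which sees only preference lists loses $2^{\Omega(\sqrt{\log n})}$.

In this paper we show that strategic behavior costs only a constant factor. Our mechanism, {\em RSD with rehearsals} (RSDR), shows each agent one set of items and asks him to point to one of them. Most agents get the item they point to. For a small random fraction of the agents the pick is only a rehearsal, and these agents are matched to the leftover items by a minimum-cost computation. The mechanism has an integer parameter $q$, and it is described in Section~\ref{sec:prelim}. Our main result assumes only that no agent plays a dominated strategy.

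\begin{theorem}\label{thm:main}
In every metric space and for every $n$, RSDR with $q=29$ has the following properties.
\begin{enumerate}
\item[(a)] For all locations of the agents and every profile of undominated strategies, the expected social cost is at most $276\cdot\opt$.
\item[(b)] For every finitely supported joint distribution of the locations and every Bayes--Nash equilibrium, the same bound holds at each location profile in the support.
\end{enumerate}
\end{theorem}

The mechanism is a finite game and does not use the distribution. Hence equilibria exist, and the revelation principle turns part (b) into an exactly Bayesian incentive compatible $276$-approximation for every such distribution. We have not optimized the constant.

RSDR can also be run on preference lists, by pointing on each agent's behalf to his best listed item in the set. Honest reporting is then nearly a dominant strategy.

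\begin{theorem}\label{thm:eps}
For $0<\varepsilon\le1$, RSDR with $q=\lceil 8/\varepsilon\rceil+1$, run on preference lists, is $(1+\varepsilon)$-truthful. On honest lists its expected social cost is at most $(24/\varepsilon+8)\cdot\opt$.
\end{theorem}

Theorem~\ref{thm:eps} departs from the setting of the lower bound in \cite{CHHHR} in two ways: it allows a slack $\varepsilon$, and it uses the item locations. An adaptation of the argument of \cite{CHHHR} shows that neither can be dropped.

\begin{theorem}\label{thm:lb}
For every integer $\alpha\ge2$ there is a number $N=2^{O(\log^2\alpha)}$ such that the following hold for all $n\ge N$.
\begin{enumerate}
\item[(a)] There is a finite metric space with known item locations in which no $\alpha$-approximate list mechanism is $(1+1/N)$-truthful.
\item[(b)] No $\alpha$-approximate list mechanism that is not told the metric is $\alpha$-truthful.
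\end{enumerate}
\end{theorem}

\paragraph{The Idea.}
RSD does its damage at the very end, and stopping it a constant fraction early keeps its cost at $O(\opt)$ \cite{ACR}. One would like to match the remaining agents optimally. This requires their locations, and they have every reason to lie. A rehearsal elicits an approximate location at a moment when the agent believes that he will probably get what he asks for.

This is not enough by itself, because an optimal matching is discontinuous. By pointing to a slightly different item, an agent may pass a very long trip on to somebody else. We remove the discontinuity by giving each agent a random weight in $[1,2]$. This loses a factor $2$ in cost, and it makes each agent's expected trip a $3$-Lipschitz function of the item he points to, in any metric space. The gain from a large lie in a rehearsal is then outweighed by the loss when the pick is final.

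\paragraph{Extensions.}
We derive two results in which no constraint is relaxed. Both use the agents' locations rather than their lists. The first concerns fairness. A lottery over matchings is {\em envy-free} if no agent has a smaller expected distance to another agent's item than to his own.

\begin{theorem}\label{thm:ef}
Every instance has an envy-free lottery with expected social cost at most $276\cdot\opt$, and one can be computed in polynomial time.
\end{theorem}

The second result concerns dominant strategies. We show that when the locations are independent, any online matching algorithm can be made exactly truthful at a constant loss. This gives the following bound, where $H_n=1+\frac12+\dots+\frac1n$.

\begin{theorem}\label{thm:dsic}
Suppose that the agents' locations are independent, with known finitely supported distributions that need not be identical. Then there is a polynomial-time truthful mechanism without money whose expected social cost is at most $552\,H_n\cdot\Exp[\opt]$.
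\end{theorem}

We do not settle whether a constant factor is possible for a mechanism that elicits locations, uses no prior, and is exactly truthful in dominant strategies.

\subsection{Preliminaries}\label{sec:prelim}

\noindent
{\em Costs and Solution Concepts.}
The metric space is $(X,d)$, and agent $i$ is located at $a_i\in X$. Several items may share a point, so facilities with capacities are covered. Inside $d(\cdot,\cdot)$ an item stands for its location. For a set $S$ of items, let $d(a,S)=\min_{j\in S}d(a,j)$. For a lottery $x$ over items, let $d(a,x)=\sum_j x(j)\,d(a,j)$. Agents minimize their expected distance.

A strategy of an agent is {\em dominated} if another strategy costs him no more against all strategies of the others, and strictly less against some. A {\em list mechanism} asks each agent for an ordering of the items. A list is {\em honest} if it is in order of nondecreasing distance. A mechanism that asks for lists or for locations is {\em $\rho$-truthful} if, whatever the others report, an agent's expected cost under an honest report is at most $\rho$ times his expected cost under any other report. It is {\em truthful} if this holds with $\rho=1$. It is {\em $\alpha$-approximate} if its expected social cost on honest reports is always at most $\alpha\cdot\opt$.
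\smallskip

\noindent
{\em RSD with Rehearsals.}
Fix an integer $q\ge6$, and put $\ell=\lfloor n/q\rfloor$ and $k=n-\ell$.
\begin{enumerate}
\item Draw a uniformly random order $\sigma$ of the agents. The first $k$ agents are {\em early} and the other $\ell$ are {\em late}. For each late agent $i$, independently draw a uniform time $\tau_i\in\{1,\dots,k\}$ and a uniform weight $w_i\in[1,2]$.
\item Let $S_1=I$. For $t=1,\dots,k$, agent $\sigma(t)$ is shown $S_t$ and points to an item in it. He gets this item, and $S_{t+1}$ consists of the other items of $S_t$.
\item Each late agent $i$ is shown $S_{\tau_i}$ and points to an item $z_i$ in it. We call $z_i$ his {\em anchor}. The item is not removed.
\item The late agents are matched to the items of $S_{k+1}$ so as to minimize $\sum_{i\text{ late}} w_i\,d(z_i,y_i)$, where $y_i$ is the item given to $i$.
\end{enumerate}
Ties in Step 4 are broken by a rule that refers to agents only through their positions in $\sigma$, so the game is symmetric. An agent observes nothing except the set that he is shown. (In a live implementation, the rehearsal of $i$ is held during round $\tau_i$ of Step 2.) A pure strategy is therefore a function $s$ that selects an item $s(S)\in S$ from each set $S\subseteq I$ with $|S|>\ell$.

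Since $q\ell\le n\le q\ell+q-1$, we have
\begin{equation}\label{eq:sizes}
\frac{\ell}{k}\le\frac1{q-1}\qquad\text{and}\qquad\frac{n+1}{\ell+1}\le q .
\end{equation}

\subsection{Related Work}\label{sec:rel}

When the metric is unknown, the best approximation factor of a list mechanism is called the distortion of metric matching. Determining it, with and without truthfulness, is Open Problem~2 of the survey \cite{AFSV}. Anari, Charikar and Ramakrishnan \cite{ACR} proved a lower bound of $\Omega(\log n)$ even for honest agents. Charikar et al.\ \cite{CHHHR} obtained an upper bound of $O(n^{\log_43})$ for honest agents by stopping RSD early and completing the matching in another way. RSDR has the same two-stage outline, and our analysis of its first stage is the induction of \cite{CFFHT,ACR} applied to approximate choices. Replacing an agent by an item that he likes, and then optimizing over the known item locations, is due to Anshelevich and Zhu \cite{AZ}. See \cite{GKRSV} for recent work on that model without incentives.

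Approximation in undominated strategies was developed for auctions by Babaioff, Lavi and Pavlov \cite{BLP}. Disciplining an optimizing rule by mixing it with a rule under which lies hurt is an idea of Abreu and Matsushima \cite{AM} and of Nissim, Smorodinsky and Tennenholtz \cite{NST}. In \cite{NST} the optimizing rule is made insensitive by differential privacy, and the resulting guarantee is additive. A multiplicative guarantee needs a bound on an agent's influence that scales with the size of his lie, and our random weights provide one. Kumabe and Yoshida \cite{KY} study a different Lipschitz property, which concerns the whole output of a matching algorithm.

Yin and Kroer \cite{YK} study trade-offs between envy and efficiency through optimal transport. Our reduction in Section~\ref{sec:dsic} uses surrogate types with the correct distribution, as do the Bayesian reductions with payments in \cite{HKM,BH}. Transporting an arrival distribution onto a prescribed distribution over free items appears in the online algorithm of Gupta et al.\ \cite{GGPW}. The online algorithm to which we apply the reduction is due to Raghvendra \cite{Rag}.

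\section{Incentives in RSD with Rehearsals}\label{sec:inc}

Call a strategy $s$ of an agent at $a$ {\em $\beta$-greedy at $S$} if $d(a,s(S))\le\beta\,d(a,S)$. The goal of this section is the following lemma, which contains all that we need about incentives.

\begin{lemma}\label{lem:inc}
Fix an agent, a strategy $s$ for him, and pure strategies for the others. Let $\beta_q=\frac{q+3}{q-5}$.
\begin{enumerate}
\item[(a)] A strategy that always points to a nearest item costs him at most $1+\frac8{q-1}$ times as much as $s$.
\item[(b)] Suppose that $s$ is not $\beta_q$-greedy at $S$. Then changing $s(S)$ to a nearest item of $S$ does not increase his expected cost, and strictly decreases it if he is shown $S$ with positive probability.
\end{enumerate}
\end{lemma}

We first bound what a late agent can gain by moving his anchor, and then compare this with what he loses when he is early.

\subsection{Moving an Anchor}

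Fix the positions of the late agents, the leftover set $R=S_{k+1}$, and the anchors and weights of all late agents except $i$. Let $y(z,w)$ be the item that $i$ gets in Step 4 if his anchor is $z$ and his weight is $w$. Below, $w$ is uniform in $[1,2]$.

\begin{lemma}\label{lem:lip}
For every point $a$ and all items $z,z'$,
\[
\Big|\,\Exp_w\, d(a,y(z,w))-\Exp_w\, d(a,y(z',w))\,\Big|\le 4\big(d(a,z)+d(a,z')\big).
\]
\end{lemma}

\begin{proof}
For $y\in R$, let $p_y$ be the least weighted cost of matching the other late agents to $R\setminus\{y\}$. This number depends on neither $z$ nor $w$. The optimal value in Step 4 is
\[
F_z(w)=\min_{y\in R}\big(w\,d(z,y)+p_y\big),
\]
and $y(z,w)$ attains the minimum. The function $F_z$ is the minimum of finitely many affine functions of $w$. Outside its finitely many breakpoints, its slope equals $d(z,y)$ for every minimizing $y$. Therefore
\begin{equation}\label{eq:env}
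\Exp_w\, d(z,y(z,w))=\int_1^2F_z'(w)\,dw=F_z(2)-F_z(1).
\end{equation}
By the triangle inequality, $|F_z(w)-F_{z'}(w)|\le w\,d(z,z')$. So the quantity in \eqref{eq:env} changes by at most $3\,d(z,z')\le3(d(a,z)+d(a,z'))$ when $z$ is replaced by $z'$. Finally, measuring the trip from $a$ instead of $z$ changes it by at most $d(a,z)$, and likewise for $z'$.
\end{proof}

\subsection{Choosing without Knowing One's Role}

We now prove Lemma~\ref{lem:inc}. Let the agent be $i$, located at $a$, and keep the strategies of the others fixed. The key fact is that the set he is shown tells him nothing about his role.

\begin{claim}\label{claim:blind}
There is a distribution $\pi$ on sets of items, independent of $i$'s strategy, such that the set shown to $i$ has distribution $\pi$ both when he is early and when he is late.
\end{claim}

\begin{proof}
The relative order of the other agents is uniform and independent of $i$'s position. Let them pick in this order without $i$, and for $1\le t\le k$ let $T_t$ be the set of items left after $t-1$ picks. If $i$ is early and has position $t$, he is shown $T_t$. If he is late, he is shown $T_{\tau_i}$. In both cases the index is uniform in $\{1,\dots,k\}$ and independent of the relative order of the others.
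\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inc}]
For $S$ with $\pi(S)>0$ and $z\in S$, let $g_S(z)\ge0$ be $i$'s expected cost given that he is late, is shown $S$, and points to $z$. (If $\ell=0$, set $g_S=0$.) When $i$ is late, his action affects neither the leftover set nor the other anchors and weights. Moreover, $w_i$ is independent of all of these and of the set he is shown. Averaging Lemma~\ref{lem:lip} therefore gives
\begin{equation}\label{eq:g}
|g_S(z)-g_S(z')|\le4\big(d(a,z)+d(a,z')\big).
\end{equation}
By Claim~\ref{claim:blind}, the expected cost of a strategy $s$ is $\sum_S\pi(S)\,h_S(s(S))$, where
\[
h_S(z)=\frac kn\,d(a,z)+\frac\ell n\,g_S(z).
\]
Put $\theta=4/(q-1)<1$. From \eqref{eq:sizes} and \eqref{eq:g} we get, for all $z,z'\in S$,
\begin{equation}\label{eq:key}
h_S(z)-h_S(z')\le\frac kn\Big((1+\theta)\,d(a,z)-(1-\theta)\,d(a,z')\Big).
\end{equation}
Let $z$ be a nearest item of $S$ and let $z'=s(S)$. Since $d(a,z)\le d(a,z')$, the right side of \eqref{eq:key} is at most $2\theta\frac kn\,d(a,z')\le2\theta\,h_S(z')$. Averaging over $S$ proves (a). The right side of \eqref{eq:key} is negative whenever $d(a,z')>\frac{1+\theta}{1-\theta}\,d(a,z)$, and $\frac{1+\theta}{1-\theta}=\beta_q$. This proves (b).
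\end{proof}

\section{Social Cost of RSD with Rehearsals}\label{sec:cost}

Here we prove Theorems~\ref{thm:main} and~\ref{thm:eps}, followed by the lower bounds of Theorem~\ref{thm:lb}.

\subsection{Upper Bounds}

\begin{lemma}\label{lem:cost}
Fix the locations, a pure strategy for each agent, and $\beta\ge1$. Suppose that each agent's strategy is $\beta$-greedy at every set that he is shown with positive probability. Then the expected social cost is at most
\[
\left((q^\beta-1)\Big(1+\frac3{q-1}\Big)+2q^\beta\right)\cdot\opt .
\]
\end{lemma}

\begin{proof}
For $t\le k$, let $c_t$ be the cost of agent $\sigma(t)$. For $t\le k+1$, let $V_t$ be the least cost of matching the agents $\sigma(t),\dots,\sigma(n)$, at their true locations, to $S_t$. Thus $V_1=\opt$.

Condition on $\sigma(1),\dots,\sigma(t-1)$. This determines $S_t$ and the set of $m=n-t+1$ remaining agents. Fix a matching $M$ between them of cost $V_t$. The next agent $i=\sigma(t)$ is uniform among the remaining agents, and he pays at most $\beta\,d(a_i,M(i))$. So the conditional expectation of $c_t$ is at most $\beta V_t/m$.

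We also have $V_{t+1}\le V_t+c_t$. This is clear if $i$ takes $M(i)$. If he takes $M(i')$ for some $i'\ne i$, we give $M(i)$ to $i'$ and use
\[
d(a_{i'},M(i))\le d(a_{i'},M(i'))+c_t+d(a_i,M(i)).
\]
Hence $U_t=\opt+c_1+\dots+c_{t-1}$ satisfies $V_t\le U_t$ and $\Exp[U_{t+1}]\le(1+\beta/m)\,\Exp[U_t]$. Since $1+\beta/m\le(1+1/m)^\beta$, the product telescopes, and \eqref{eq:sizes} gives
\[
\Exp[U_{k+1}]\le\opt\prod_{m=\ell+1}^n\Big(1+\frac1m\Big)^\beta=\Big(\frac{n+1}{\ell+1}\Big)^\beta\opt\le q^\beta\,\opt .
\]
Let $C=c_1+\dots+c_k$ be the cost of the early agents. We have shown that
\begin{equation}\label{eq:early}
\Exp[C]\le(q^\beta-1)\,\opt\qquad\text{and}\qquad\Exp[V_{k+1}]\le q^\beta\,\opt .
\end{equation}

We turn to the late agents. Let $Z=\sum_{i\text{ late}}d(a_i,z_i)$. By Claim~\ref{claim:blind}, the distance from an agent to the item he points to has the same distribution in both roles. Therefore
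\begin{equation}\label{eq:Z}
\Exp[Z]=\frac\ell k\,\Exp[C]\le\frac{\Exp[C]}{q-1}.
\end{equation}
The anchors can be matched to $S_{k+1}$ at unweighted cost at most $Z+V_{k+1}$. All weights lie in $[1,2]$, so the matching chosen in Step 4 has $\sum_i d(z_i,y_i)\le2(Z+V_{k+1})$. The late agents thus pay at most $3Z+2V_{k+1}$ in total. The social cost is at most $C+3Z+2V_{k+1}$, and the lemma follows from \eqref{eq:early} and \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $q=29$ we have $\beta_q=4/3$ and $q^{4/3}<89.1$. The factor in Lemma~\ref{lem:cost} is then less than $88.1\cdot\frac{31}{28}+178.2<276$. It remains to check the hypothesis of that lemma.

(a) Let $S$ be any set of more than $\ell$ items. If the other agents point outside $S$ whenever they can, then in the proof of Claim~\ref{claim:blind} we have $T_t=S$ for $t=n-|S|+1\le k$. So there are strategies of the others under which $S$ is shown with positive probability. By Lemma~\ref{lem:inc}(b), a strategy that is not $\beta_q$-greedy at $S$ is dominated, and so is any mixed strategy that uses it. Undominated strategies are therefore $\beta_q$-greedy at every set.

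(b) Consider a location profile and a profile of pure strategies $(s_1,\dots,s_n)$ that occur together with positive probability in the equilibrium. Suppose that under this profile agent $i$ is shown $S$ with positive probability, and $s_i$ is not $\beta_q$-greedy at $S$. The change in Lemma~\ref{lem:inc}(b) never hurts him, and it strictly helps against $s_{-i}$. Since $s_{-i}$ has positive probability given his location, $s_i$ is not a best response, which is a contradiction. So Lemma~\ref{lem:cost} applies to each such profile of pure strategies, and we average over them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Every list induces a strategy, and an honest list induces one that always points to a nearest item. Since $8/(q-1)\le\varepsilon$, Lemma~\ref{lem:inc}(a) gives $(1+\varepsilon)$-truthfulness. Lemma~\ref{lem:cost} with $\beta=1$ gives the factor $3q+2\le24/\varepsilon+8$.
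\end{proof}

\subsection{Lower Bounds}

The instance below, and the idea of letting an agent imitate the next group, are those of Charikar et al.\ \cite{CHHHR}, who build on \cite{CFFHT}. We add an estimate of how much the imitator gains.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Put $x_j=(3/2)^{j-1}$, let $r$ be the least integer with $x_r>2\alpha$, and set
\[
B=8r\alpha^2,\qquad N=4rB^r(2x_r+1)=2^{O(\log^2\alpha)}.
\]
On the real line, place $n_j=B^j$ agents at $x_j$ for each $j<r$, and place the other $n_r\ge B^r$ agents at $x_r$. Place one item at the location of each agent, and then move one item from $x_1=1$ to $0$. Thus $\opt\le1$.

Fix an honest list $L_j$ for the point $x_j$. For $j<r$, let $P_j$ be the set of items at $x_1,\dots,x_{j+1}$. These are exactly the items at distance less than $x_j$ from $x_j$, so $P_j$ is a prefix of $L_j$.

Consider an $\alpha$-approximate list mechanism. Relabeling the agents at random preserves its approximation factor and its $\rho$-truthfulness, so we may assume that agents with equal lists get equal lotteries. Let every agent at $x_j$ report $L_j$. For $j<r$, let $p_j$ be the probability that a given agent at $x_j$ gets an item outside $P_j$. Let $p'_j$ be the same probability when he alone reports $L_{j+1}$ instead.

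The second profile is honest for the instance in which this agent has moved to $x_{j+1}$. That instance has optimum at most $1+x_{j+1}-x_j\le x_{j+1}$. Every item outside $P_j$ is at distance at least $x_{j+1}/2$ from $x_{j+1}$. Hence $n_{j+1}\,p'_j\,x_{j+1}/2\le\alpha x_{j+1}$, which gives
\[
p'_j\le\frac{2\alpha}{n_{j+1}}\le\frac1{4r\alpha\, n_j}.
\]
In the first profile, the item at $0$ goes to an agent at $x_r$ with probability at most $\alpha/x_r<1/2$. It lies in no $P_j$, so $\sum_{j<r}n_jp_j>1/2$. Thus some $j<r$ satisfies
\begin{equation}\label{eq:gap}
p_j>\frac1{2rn_j}\ge2\alpha\,p'_j .
\end{equation}

For (b), consider an agent at distance $0$ from the items of $P_j$ and at distance $1$ from all other items. This occurs in a two-point metric, and $L_j$ is honest for him. The mechanism sees only the lists, so by \eqref{eq:gap} he reduces his cost by a factor of more than $\alpha$ by reporting $L_{j+1}$.

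For (a), let the metric space consist of $0,x_1,\dots,x_r$ and further points $v_1,\dots,v_{r-1}$. The point $v_j$ is at distance $x_r$ from $x_1,\dots,x_{j+1}$ and from the other new points, and at distance $x_r+\frac12$ from the rest. This is a metric, because the distances between distinct old points lie in $[\frac12,x_r]$. Take $j$ as in \eqref{eq:gap}. The list $L_j$ is honest for an agent at $v_j$, and by reporting $L_{j+1}$ he improves his cost by the factor
\[
\frac{x_r+p_j/2}{x_r+p'_j/2}\ge1+\frac{p_j-p'_j}{2x_r+1}>1+\frac1{4rn_j(2x_r+1)}>1+\frac1N. \qedhere
\]
\end{proof}

\section{Extensions}\label{sec:ext}

We first apply Theorem~\ref{thm:main} to a large market in order to obtain envy-free lotteries. We then use these lotteries as menus in a truthful mechanism.

\subsection{Envy-Free Lotteries}

Let $\mu$ be a finitely supported distribution on $X$, and let $\nu$ be a distribution on the items. Let $W(\mu,\nu)$ be their transportation distance, that is, the minimum of $\Exp[d(a,j)]$ over all couplings of $a\sim\mu$ and $j\sim\nu$.

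\begin{lemma}\label{lem:menu}
There are lotteries $x_a$ over the items, one for each $a$ in the support of $\mu$, such that
\begin{enumerate}
\item[(i)] $\sum_a\mu(a)\,x_a=\nu$;
\item[(ii)] $d(a,x_a)\le d(a,x_b)$ for all $a,b$ in the support of $\mu$;
\item[(iii)] $\sum_a\mu(a)\,d(a,x_a)\le276\cdot W(\mu,\nu)$.
\end{enumerate}
Such lotteries can be computed in polynomial time.
\end{lemma}

\begin{proof}
For each $m$, form a market with $m$ agents whose locations are drawn independently from $\mu$. Its $m$ items are copies of the given items, chosen so that their empirical distribution $\nu_m$ tends to $\nu$. Run RSDR with $q=29$. Before the locations are drawn, this is a finite symmetric game, in which a player chooses a strategy of RSDR for each of his possible locations. Every finite symmetric game has a symmetric mixed equilibrium \cite{Nash}. Fix one, and let $x^m_a$ be the distribution of the item that an agent gets when his location is $a$, with copies identified with their originals.

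All items are assigned and the equilibrium is symmetric, so $\sum_a\mu(a)\,x^m_a=\nu_m$. The locations are independent, so an agent at $a$ who plays as if he were at $b$ gets the lottery $x^m_b$. Hence the lotteries $x^m_a$ satisfy (ii).

Let $\mu_m$ be the empirical distribution of the agents. By the Birkhoff--von Neumann theorem, the optimum of the market is $m\,W(\mu_m,\nu_m)$. Theorem~\ref{thm:main}(b) now gives
\[
\sum_a\mu(a)\,d(a,x^m_a)\le276\cdot\Exp\big[W(\mu_m,\nu_m)\big].
\]
All these distributions live on one finite set, so by the law of large numbers the right side tends to $276\cdot W(\mu,\nu)$. Any limit point of the lotteries $(x^m_a)_a$ satisfies (i)--(iii).

To compute such lotteries, minimize the left side of (iii) subject to (i) and (ii). This is a linear program of polynomial size.
\end{proof}

To prove Theorem~\ref{thm:ef}, let $\mu$ be the empirical distribution of the agents and let $\nu$ be uniform on $I$, so that $W(\mu,\nu)=\opt/n$. Give agent $i$ the lottery $x_{a_i}$. By (i) these lotteries form a doubly stochastic matrix, which we decompose into a lottery over matchings. It is envy-free by (ii), and its cost is at most $276\cdot\opt$ by (iii).

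\subsection{Exact Truthfulness for Independent Locations}\label{sec:dsic}

Suppose now that the locations $a_i\sim\mu_i$ are independent. An {\em online algorithm} sees the agents one at a time and irrevocably gives each a free item. The arrival order may be fixed or random, but it is independent of the locations.

\begin{lemma}\label{lem:red}
For every online algorithm $\alg$, there is a truthful mechanism without money whose expected social cost under $\mu_1\times\dots\times\mu_n$ is at most $276$ times that of $\alg$.
\end{lemma}

\begin{proof}
Draw the arrival order and the coins of $\alg$, and number the agents in order of arrival. The mechanism runs $\alg$ on surrogate locations $b_1,\dots,b_n$, and agent $t$ gets the item that $\alg$ gives to $b_t$.

Suppose that $b_1,\dots,b_{t-1}$ have been chosen. Let $J(b)$ be the free item that $\alg$ would assign if the next location were $b$, and let $\nu$ be the distribution of $J(b)$ for $b\sim\mu_t$. Apply Lemma~\ref{lem:menu} to $\mu_t$ and $\nu$ to get a menu of lotteries $x_a$. By (i), they are all supported on free items. Give agent $t$ a lottery from this menu that is best for his reported location. If he reports a point $a$ in the support of $\mu_t$, use $x_a$, which is a best one by (ii). Draw his item $j$ from this lottery. Finally, draw $b_t$ from $\mu_t$ conditioned on $J(b_t)=j$, and pass it to $\alg$.

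An agent's menu does not depend on his own report, and an honest report selects his best lottery from it. So the mechanism is truthful, and this holds even if the distributions are wrong.

If the reports are honest, then $a_t\sim\mu_t$ is independent of the past. By (i), the item $j$ then has distribution $\nu$ given the past, and so $b_t$ has distribution $\mu_t$ given the past. The surrogates are thus distributed exactly like a real input of $\alg$. By (iii), the expected cost of agent $t$ given the past is at most
\[
276\cdot W(\mu_t,\nu)\le276\cdot\Exp_{b\sim\mu_t}\big[d(b,J(b))\big],
\]
which is $276$ times the conditional expected cost of $\alg$ in step $t$. Summing over $t$ proves the lemma.
\end{proof}

The online algorithm we use is a limiting case of the algorithm of Raghvendra. We include its short analysis for completeness.

\begin{lemma}[Raghvendra \cite{Rag}]\label{lem:online}
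There is a polynomial-time online algorithm whose expected cost is at most $2H_n\cdot\opt$ on every instance, when the agents arrive in a uniformly random order.
\end{lemma}

\begin{proof}
Maintain an auxiliary matching $M$ between the agents who have arrived and the items that have been assigned. When an agent arrives, find an $M$-augmenting path from him to a free item that minimizes the total length $f_t$ of its edges outside $M$. Assign that item to him, and augment $M$.

Let $e_t$ be the total length of the path's edges in $M$. The agent pays at most $f_t+e_t$. The final cost of $M$ is $\sum_t(f_t-e_t)\ge0$, so the algorithm pays at most $2\sum_tf_t$. When $m$ agents are still to arrive, the symmetric difference of $M$ and an optimal matching contains $m$ disjoint augmenting paths, one from each of these agents. Their edges outside $M$ have total length at most $\opt$. Hence $\Exp[f_t]\le\opt/m$, and we sum over $m$.
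\end{proof}

Lemmas~\ref{lem:red} and~\ref{lem:online} give the bound in Theorem~\ref{thm:dsic}. For each agent, the mechanism performs one shortest-path computation per support point and solves one linear program, so it runs in polynomial time.

\section{Conclusions and Open Directions}

We have shown that in a metric matching market, doing without money costs only a constant factor, provided that agents avoid dominated strategies. The same is true under Bayesian incentive compatibility, under approximate truthfulness, and under envy-freeness. All of these results come from one change to RSD, which turns a few of the picks into rehearsals.

The main open question is whether a constant factor can be achieved with exact dominant-strategy truthfulness and no prior. By Theorem~\ref{thm:lb}, such a mechanism would have to elicit more than preference lists. For $(1+\varepsilon)$-truthful list mechanisms and large $n$, the best factor lies between $2^{\Omega(\sqrt{\log(1/\varepsilon)})}$ and $O(1/\varepsilon)$, and we do not know which is closer to the truth. It would also be interesting to find the right constant in Theorem~\ref{thm:ef}, and to remove the logarithm from Theorem~\ref{thm:dsic}.

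\end{document}
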